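\documentclass[11pt]{article}
\usepackage[text={7in,10in}]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ntr}{\overline{\operatorname{tr}}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\block}{\mathit{block}}
\newcommand{\loc}{\mathit{local}}
\newcommand{\Had}{\mathrm{Had}}

\begin{document}
\title{Unitary $t$-designs from arbitrary universal seeds at the Haar rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brickwork circuits of Haar random two-qubit gates have a spectral gap independent of the number of qubits $n$ and of the design order $t$. This is known to carry over to finite gate sets, or seeds, with algebraic entries. For general seeds, existing bounds lose a power of $\log t$. We remove this loss for all $t\le 2^{O(n)}$. For every fixed finite universal seed, with no assumption on inverses or matrix entries, we show that the local random circuit has a gap of the optimal order $1/n$ in this range. The brickwork circuit has a constant gap if the products $U^\dagger V$ of seed elements are universal, which holds for almost every seed of three gates and for a bounded power of every universal seed. It then forms an $\varepsilon$-approximate unitary $t$-design in depth $O(nt+\log(1/\varepsilon))$. This is a sharp form of the conjecture of Mezher, Ghalbouni, Dgheim and Markham that relaxed seeds of constant size suffice. The proof avoids the open spectral gap problem for $SU(4)$ by using the light-cone tail of a random staircase circuit to reach exponentially small scales.
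\end{abstract}

\section{Introduction and summary of the results}

\subsection{Unitary $t$-designs}

A Haar random unitary on $n$ qubits takes exponentially many gates to implement. Protocols such as benchmarking and tomography involve only finitely many of its moments, and a unitary $t$-design is an ensemble which reproduces the first $t$ of them. We use the strong, or relative error, notion of approximation.

\begin{definition}\cite{BHH16}
For a random unitary ensemble $\mu$ on $U(2^n)$, let $\Phi_\mu(X)=\E_{U\sim\mu}\,U^{\otimes t}XU^{\dagger\otimes t}$, and let $\mu_H$ be the Haar measure. The ensemble $\mu$ is an $\varepsilon$-approximate $t$-design if $\Phi_\mu-(1-\varepsilon)\Phi_{\mu_H}$ and $(1+\varepsilon)\Phi_{\mu_H}-\Phi_\mu$ are completely positive.
\end{definition}

The simplest way to sample a design is to run a random circuit whose gates come from a finite set $\cU\subset U(4)$, called a \emph{seed}. A seed is \emph{universal} if, up to phases, it generates a dense subgroup of $U(4)$. In practice the seed is often dictated by a device or a measurement pattern, and it need not have any arithmetic structure. We ask whether such a seed can be asymptotically slower than Haar random gates.

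\subsection{Comparison with previous work}

Brand\~ao, Harrow and Horodecki \cite{BHH16} proved that random circuits form designs in polynomial depth. For Haar random gates, their bound on the spectral gap was improved in \cite{Haf22,CHH24}. Baer and Haah \cite{BH26} then obtained a gap independent of $n$ and $t$ (see also \cite{DF26}), and with it the depth $O(nt+\log(1/\varepsilon))$.

To pass to a finite seed, \cite{BHH16} used the theorem of Bourgain and Gamburd \cite{BG12}. This brought two requirements:
\begin{itemize}
\item[$(i)$] the seed is closed under inverses;
\item[$(ii)$] its matrix entries are algebraic numbers.
\end{itemize}
Mezher, Ghalbouni, Dgheim and Markham \cite{MGDM} built \emph{relaxed} seeds, which violate both requirements and still give designs in polynomial depth. Their seeds grow with $n$ and $t$, and are made from an auxiliary set which does satisfy $(i)$ and $(ii)$. They conjectured that relaxed seeds of constant size are enough.

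Polynomial depth for fixed seeds without $(i)$ and $(ii)$ was obtained by Oszmaniec, Sawicki and Horodecki \cite{OSH22}. The closest result to ours is that of Yada, Suzuki, Mitsuhashi and Yoshioka \cite{YSMY25}. If $\Delta_t$ denotes the gap of the seed on two qubits, they bound the gap of the circuit from below by that of the Haar circuit, multiplied by $\Delta_t/2$ for local circuits and by $\Delta_t^2$ for brickwork circuits. Both works rely on Varj\'u's estimate $\Delta_t\ge c(\log t)^{-A}$ \cite{Var13}, where $A=3/2$ for $SU(4)$ and $A>1$ for every simple group. Combined with \cite{BH26}, these results give gaps
\begin{equation}\label{eq:old}
\Omega\big(n^{-1}(\log t)^{-3/2}\big)\quad\text{(local)},\qquad \Omega\big((\log t)^{-3}\big)\quad\text{(brickwork)}.
\end{equation}
Removing the logarithms by a gate-by-gate comparison would require $\inf_t\Delta_t>0$. This is a long-standing open problem, even for almost every seed in $SU(2)$ \cite{Var13,PS26}.

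We remove the logarithms in \eqref{eq:old} for all $t\le2^{O(n)}$ without bounding $\inf_t\Delta_t$. For $t=2^{\Theta(n)}$, the gain is a factor $n^{3/2}$ for local circuits and $n^3$ for brickwork circuits. Neither \cite{BG12} nor the estimate of \cite{Var13} is used. Shallower designs exist when the architecture or the gates can be tailored \cite{SHH25,LH26}; our subject is the standard random circuit over a prescribed seed.

\subsection{Main results}

Let $B=\{p_i,U_i\in\cU\}$ be an ensemble on a seed $\cU$, with all $p_i>0$. Its $r$-fold concatenation $B^r$ is the law of a product of $r$ independent samples. The qubits lie on a line, and \emph{bond} $j$ is the pair $(j,j+1)$. We consider two circuit ensembles.
\begin{itemize}
\item $\block(B)$ applies independent samples of $B$ to all odd bonds, and then to all even bonds. This is the brickwork model of \cite{MGDM}.
\item $\loc(B)$ applies one sample of $B$ to a uniformly random bond.
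\end{itemize}
Their $L$-fold concatenations are $\block^L(B)$ and $\loc^L(B)$. Put $\rho_t(U)=U^{\otimes t}\otimes \overline U^{\otimes t}$ and $M_t[\mu]=\E_{U\sim\mu}\rho_t(U)$. The operator $\Pi_n=M_t[\mu_H]$ is the projector onto the $U(2^n)$-invariant vectors.

\begin{definition}
An ensemble $\mu$ is an $(\eta,t)$-tensor product expander (TPE) if $\|M_t[\mu]-\Pi_n\|\le\eta$ in operator norm. Its gap is $1-\|M_t[\mu]-\Pi_n\|$.
\end{definition}

We use the following two known results.

\begin{proposition}\label{prop:design}\cite{BHH16,CHH24}
The $L$-fold concatenation of an $(\eta,t)$-TPE with $\eta<1$ is an $\varepsilon$-approximate $t$-design when $L\ge(nt\ln4+\ln(1/\varepsilon))/(1-\eta)$.
\end{proposition}

\begin{theorem}\label{th:BH}\cite{BH26}
For all $n\ge2$ and $t\ge1$, the two-layer brickwork circuit with Haar random gates is a $(1-\gamma,t)$-TPE, where $\gamma=2^{-53}$.
\end{theorem}

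All our bounds are expressed through
\begin{equation}
\kappa=\kappa(n,t)=\Big(1+\frac{\log_2t}{n}\Big)^{-3}.
\end{equation}
This is bounded below whenever $t\le2^{O(n)}$. For instance, $\kappa\ge1/27$ for $t\le4^n$.

Our first result is an operator inequality from which the others follow. Assign an ensemble $B_j$ to each bond $j$, let $g_j$ be a sample of $B_j$ acting on that bond, and define
\begin{equation}\label{eq:H}
L_j=1-\tfrac12\,\E\big[\rho_t(g_j)+\rho_t(g_j)^\dagger\big]\ge0,\qquad H_k=\sum_{j=1}^{k-1}L_j .
\end{equation}

\begin{theorem}\label{th:main}
Fix a finite list of ensembles on universal seeds. There is $c>0$ such that, for all $n\ge2$, all $t\ge1$ and all $B_1,\dots,B_{n-1}$ in the list,
\[
H_n\ge c\,\kappa\,(1-\Pi_n).
\]
\end{theorem}

Say that $B$ has \emph{universal differences} if $\cU^\dagger\cU=\{U^\dagger V:U,V\in\cU\}$ is universal. In the next three theorems, $B$ is any ensemble on a universal seed, and the constants depend only on $B$.

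\begin{theorem}\label{th:block}
If $B$ has universal differences, then $\block(B)$ is a $(1-c\kappa,t)$-TPE for all $n\ge2$ and $t\ge1$. In general, there is an integer $r$, depending only on $\cU$, such that $B^r$ has universal differences.
\end{theorem}

\begin{theorem}\label{th:local}
$\loc(B)$ is a $(1-c\kappa/n,t)$-TPE for all $n\ge5$ and $t\ge1$. The same holds if the gate is applied to a uniformly random ordered pair of qubits.
\end{theorem}

\begin{theorem}\label{th:design}
With $r$ as in Theorem \ref{th:block}, and $r=1$ if $B$ has universal differences, $\block^L(B^r)$ is an $\varepsilon$-approximate $t$-design for
\[
L\ge C\kappa^{-1}\big(nt+\ln(1/\varepsilon)\big).
\]
For $n\ge5$, so is $\loc^L(B)$ for $L\ge C\kappa^{-1}n\big(nt+\ln(1/\varepsilon)\big)$.
\end{theorem}

For $t\le2^{O(n)}$, both gaps have the optimal order. Indeed, no gap exceeds $1$. Moreover, $\loc(B)$ leaves a Pauli operator on the first qubit untouched with probability at least $1-1/(n-1)$, so its gap is at most $2/(n-1)$.

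The idea behind Theorem \ref{th:main} is the following. A vector $\psi$ of low energy is nearly fixed by the seed. To contradict this in a representation of very high weight, one looks for a word close enough to the identity that its action can be computed in the Lie algebra. On two qubits such words are long, and their length causes the logarithmic loss. On $k$ qubits, we take a gate at one end, conjugate it by a staircase of weak gates, and form a commutator with a distant gate. The result is exponentially close to the identity, as in the Lieb--Robinson bound \cite{LR72}. When the staircase is random, this word moves $\psi$ by no more than a constant times the square root of the \emph{total} energy, whatever $k$ is. A moment calculation shows that it also moves $\psi$ by at least a constant, so the energy cannot be small.

We make no attempt to optimize the constants, and those we obtain are very poor. Also, for fixed $n$ and $t\to\infty$ our bounds do not improve on \eqref{eq:old}.

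\subsection{Examples: relaxed seeds of constant size}

We use the following fact here and in the proofs \cite{Field99}: the pairs which generate a dense subgroup of $SU(4)$ form a non-empty Zariski open set. In particular, this set is open and has full measure.

\paragraph{Three generic gates.} Draw $U_1,U_2,U_3$ from the Haar measure once, and keep them for all $n$ and $t$. Almost surely, all their entries are transcendental and none of them has its inverse in the seed. The pair $(U_1^\dagger U_2,U_1^\dagger U_3)$ is Haar distributed, so it is almost surely universal. Theorem \ref{th:design} therefore applies with $r=1$. For $\loc(B)$, two generic gates suffice.

\paragraph{The seeds of \cite{MGDM}.} These consist of the products of $k$ gates from a set $\cU_{\mathcal B}$ in which at least one factor $V$ lies outside a universal, inverse-closed subset $\cU_{\mathcal M}$. There, $k$ is of order at least $n^2t$. Already for $k=2$ the seed contains $V\cU_{\mathcal M}$, so its differences contain $\cU_{\mathcal M}^\dagger\cU_{\mathcal M}$. This set generates a subgroup of index at most two in a dense group, and is hence universal. Thus $k=2$ is enough.

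\paragraph{Logarithmic depth.} By \cite[Theorem 1]{SHH25}, two staggered layers of independent $(\varepsilon/n)$-approximate $t$-designs on $2\xi$ qubits form an $\varepsilon$-approximate $t$-design when $\xi\ge\log_2(nt^2/\varepsilon)$. Take the least such $\xi$, and suppose for simplicity that $2\xi$ divides $n$. Each patch has $t\le2^{\xi}$, so Theorem \ref{th:design} gives total depth $O(t\log(nt/\varepsilon))$ from every universal seed.

\paragraph{Universality alone is not enough for $\block(B)$.} Let $\cU_0\ni1$ be a finite set generating a dense subgroup of the unitaries which commute with $\sigma^z_1+\sigma^z_2$. Put $\cU=(1\otimes\Had)\,\cU_0\,(\Had\otimes1)$, where $\Had$ is the Hadamard gate. After conjugation by $\Had\otimes1$, the group generated by $\cU$ contains $\cU_0$ and $\Had\otimes\Had$. Its closure thus contains the rotations generated by $\sigma^z_1,\sigma^z_2,\sigma^x_1,\sigma^x_2$ and $\sigma^z_1\sigma^z_2$, so $\cU$ is universal.

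For even $n$, the Hadamard gates cancel in the bulk of $\block^L(B)$. Up to fixed initial and final unitaries, what remains are gates commuting with $Q=\sum_j\sigma^z_j$, and $2L$ Hadamard gates on the end qubits. In the normalized Hilbert--Schmidt norm, $Q$ has norm $\sqrt n$ and each Hadamard gate moves it by $\sqrt2$. Hence $\block^L(B)$ has gap at most $2\sqrt2L/\sqrt n$, already for $t=1$.

\section{Proofs}

\subsection{Proof of Theorem \ref{th:main}}

\subsubsection{Conventions and tools}

The constants $c,C>0$ may change from line to line and depend only on the list of ensembles. Constants hidden in $O(\cdot)$ are absolute. Representations are finite dimensional, unitary and trivial on scalars. We may therefore rescale the gates into $SU(4)$ and regard words in them as defined up to a phase. The gates on the bonds inside an interval of $m\ge2$ qubits generate a dense subgroup of $SU(2^m)$. Formula \eqref{eq:H} defines $L_j$ and $H_k$ in any representation $\rho$, and we write $\rho(\mu)=\E_{U\sim\mu}\rho(U)$.

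On $k$ qubits we put $D=2^k$, $\langle X,Y\rangle=\tr(X^\dagger Y)/D$ and $|X|=\langle X,X\rangle^{1/2}$. The Pauli strings $P$ form an orthonormal basis, and $|X|\le\|X\|\le\sqrt D|X|$. Define the linear map $J$ by $\rho(e^{iX})=e^{iJ(X)}$ for Hermitian $X$, and define $\Lambda\ge0$ through the Casimir operator
\begin{equation}\label{eq:casimir}
\Lambda^2=\sum_PJ(P)^2 .
\end{equation}
If $\rho$ is irreducible, $\Lambda$ is a scalar, which vanishes only when $\rho$ is trivial. In this case $\|J(X)\|\le\Lambda|X|$, by the Cauchy--Schwarz inequality.

Given a unit vector $\psi$ and a random unitary $U$, let
\[
\cost(U)=\big(\E\|\rho(U)\psi-\psi\|^2\big)^{1/2}.
\]
Then $\cost(U^\dagger)=\cost(U)$, and $\cost(UV)\le\cost(U)+\cost(V)$ even when $U$ and $V$ are dependent. Also, $\cost(g_j)^2=2\langle\psi,L_j\psi\rangle$ for $g_j\sim B_j$. As in the comparison method of \cite{DSC93}, a word $w$ of length $\ell$ in the gates on a set $I$ of bonds and their inverses therefore satisfies
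\begin{equation}\label{eq:word}
\cost(w)^2\le C\ell^2\sum_{j\in I}\langle\psi,L_j\psi\rangle .
\end{equation}
This is why inverses may be used in the analysis although the circuit never applies them. Short words are supplied by Kuperberg's form of the Solovay--Kitaev theorem.

\begin{proposition}\label{prop:SK}\cite{Kup23}
Let a finite inverse-closed set generate a dense subgroup of $SU(d)$. For $0<\delta\le1/2$, every element of $SU(d)$ is within distance $\delta$ of a word of length at most $C'\ln^{3/2}(1/\delta)$, where $C'$ depends only on the set.
\end{proposition}

The next two lemmas are standard. For the first, compare the relation between gap and diameter in \cite{Var13}.

\begin{lemma}\label{lem:bounded}
For each $k\ge2$ there is $c_k>0$ such that $H_k\ge c_k\ln^{-3}(2+\Lambda)$ in every non-trivial irreducible representation of $SU(2^k)$.
\end{lemma}

\begin{proof}
Fix a unit vector $\psi$. The Haar average of $\|\rho(U)\psi-\psi\|^2$ is $2$, so some $U$ has cost at least $\sqrt2$. By Proposition \ref{prop:SK}, choose a word $w$ with $\|w-U\|\le1/(4+4\Lambda)$. Then $\|\rho(w)-\rho(U)\|\le\frac\pi2\Lambda\|w-U\|<0.4$, so $\cost(w)\ge1$. Now apply \eqref{eq:word}.
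\end{proof}

\begin{lemma}\label{lem:exact}
Let $\Gamma$ be a dense subgroup of $SU(d)$, and let $\rho$ be a representation with invariant projector $\Pi$. There is a finitely supported probability measure $\mu$ on $\Gamma$ such that $\rho(\mu)=\Pi$, and $\rho'(\mu)\ge0$ for every representation $\rho'$.
\end{lemma}

\begin{proof}
Suppose that $0$ is not in the convex hull of $\{\rho(g)-\Pi:g\in\Gamma\}$. Then some non-zero linear functional on the real span of this set is non-negative on the set. By density, it is non-negative on $\rho(g)-\Pi$ for all $g\in SU(d)$. Its Haar average is zero, so it vanishes identically, a contradiction. Hence $\rho(\mu_0)=\Pi$ for some finitely supported $\mu_0$. Take for $\mu$ the law of $g^\dagger g'$, where $g,g'\sim\mu_0$ are independent.
\end{proof}

The third lemma says that a random staircase is much cheaper than \eqref{eq:word} suggests. It is a version for contractions of Gao's quantum union bound \cite{Gao15}, and the argument is adapted from \cite{OV22}.

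\begin{lemma}\label{lem:stair}
Let $g_1,\dots,g_m$ be independent random unitaries such that each $T_i=\E\rho(g_i)$ is Hermitian and $T_i\ge-9/16$. Then $\cost(g_m\cdots g_1)^2\le5\sum_i\cost(g_i)^2$.
\end{lemma}

\begin{proof}
Put $\phi_0=\psi$, $\phi_i=T_i\phi_{i-1}$, $x=1-\operatorname{Re}\langle\psi,\phi_m\rangle$ and $y=\sum_i\langle\psi,(1-T_i)\psi\rangle$. Since $1-T_i\le\frac{16}7(1-T_i^2)$,
\[
\sum_i\langle\phi_{i-1},(1-T_i)\phi_{i-1}\rangle\le\tfrac{16}7\big(1-\|\phi_m\|^2\big)\le\tfrac{32}7x .
\]
By Cauchy--Schwarz, $x=\sum_i\operatorname{Re}\langle\psi,(1-T_i)\phi_{i-1}\rangle\le(\frac{32}7xy)^{1/2}$. Hence $x\le5y$. Finally, $2x=\cost(g_m\cdots g_1)^2$ and $2y=\sum_i\cost(g_i)^2$.
\end{proof}

\subsubsection{Exponentially small rotations at bounded cost}

\begin{lemma}\label{lem:small}
There is an absolute constant $\alpha_0>0$ with the following property. Let $k\ge32$ be even and let $0<\delta\le\alpha_0^{k/2}$. There is a random pair $(x,Z)$, where $\delta/2\le x\le2\delta$ and $Z$ is a traceless Hermitian operator on $k$ qubits with $|Z|=1$, such that:
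\begin{itemize}
\item[(a)] $\E Z^2$ is the identity;
\item[(b)] $\E\langle A,Z\rangle^2=O(D^{-1/5})$ for every Hermitian $A$ with $|A|=1$;
\item[(c)] $\cost(e^{ixZ})^2\le C\big(k^{-1}\ln(1/\delta)\big)^3\langle\psi,H_k\psi\rangle$ for every representation and every unit vector $\psi$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Weak gates.} Let $S=\frac12(1+\sum_{a=x,y,z}\sigma^a\otimes\sigma^a)$ be the swap. For each bond $j$ and each $0<\alpha\le\alpha_0$, Proposition \ref{prop:SK} gives a word $a_{j,\alpha}$ on that bond, of length at most $C\ln^{3/2}(1/\alpha)$, which is within $\alpha^2$ of $e^{i\alpha S/\sqrt2}$ up to a phase.

Consider operators $A$ all of whose Pauli strings are non-trivial on qubit $j$ and trivial on qubit $j+1$. We have $i[S,\sigma^x\otimes1]=\sigma^z\otimes\sigma^y-\sigma^y\otimes\sigma^z$, and cyclically. Hence $\cI_jA=\frac i{\sqrt2}[S_{j,j+1},A]$ is an isometry for $|\cdot|$ on these operators, and all strings of $\cI_jA$ are non-trivial on both qubits. If $\alpha_0$ is small, a first order expansion gives, for $m\in\{\pm1,\pm2\}$,
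\begin{equation}\label{eq:expand}
a_{j,\alpha}^mAa_{j,\alpha}^{-m}-A=m\alpha(\cI_j+\cE)A,\qquad|\cE A|\le0.1|A| .
\end{equation}
Here and below, $\cE$ denotes a linear map of norm at most $0.1$ which acts only on the two qubits of the bond in question. It may differ between occurrences.

\emph{The staircase.} Set $\alpha=\delta^{2/k}\le\alpha_0$. Let $u_2$ be a fixed word on bond $1$ within $1/2$ of $1\otimes\sigma^z$. Let $m_2,\dots,m_{k-1}$ be independent and uniform in $\{\pm1,\pm2\}$, and put
\[
w_j=a_{j,\alpha}^{m_j},\qquad u_{j+1}=w_ju_jw_j^\dagger .
\]
The unitary $u_j$ acts on the first $j$ qubits. Let $y_j$ be the part of its Pauli expansion which is non-trivial on qubit $j$. Since $u_j-y_j$ commutes with $w_j$, we have $u_{j+1}-u_j=w_jy_jw_j^\dagger-y_j$, and $y_{j+1}$ is the part of this difference which is non-trivial on qubit $j+1$. By \eqref{eq:expand},
\begin{equation}\label{eq:rec}
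y_{j+1}=m_j\alpha(\cI_j+\cE)y_j,\qquad0.9\,\alpha|y_j|\le|y_{j+1}|\le2.2\,\alpha|y_j| .
\end{equation}
As $1/2\le|y_2|\le1$, for small $\alpha_0$ we get
\begin{equation}\label{eq:size}
\alpha^{1.1(j-1)}\le|y_j|\le\alpha^{0.9(j-2)} .
\end{equation}
In operator norm, $\|y_2\|\le2$, $\|u_{j+1}-u_j\|\le4\alpha\|y_j\|$ and $\|y_{j+1}\|\le2\|u_{j+1}-u_j\|$. Taking $\alpha_0\le1/16$, we obtain $\|u_{j+1}-u_j\|\le2^{1-j}$, and so
\begin{equation}\label{eq:tail}
\|u_j-u_l\|\le4\cdot2^{-l}\qquad(j\ge l\ge2).
\end{equation}

\emph{Stopping at the right scale.} Let $\theta=\delta/(0.9\,\alpha\alpha_0)$, which lies between $\alpha^{k/2-1}$ and $\alpha^{k/2-3}$. Let $\tau$ be the first $j$ with $|y_j|\le\theta$. By \eqref{eq:size} and $k\ge32$, we always have $2k/5\le\tau\le k-1$. By \eqref{eq:rec} and the minimality of $\tau$, $|y_\tau|>0.9\,\alpha\theta=\delta/\alpha_0$. Thus $\beta=\delta/|y_\tau|$ lies in $[\alpha^3,\alpha_0]$. Put
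\[
a=a_{\tau,\beta},\qquad Y=au_\tau a^\dagger-u_\tau=\beta(\cI_\tau+\cE)y_\tau,\qquad h=u_\tau^\dagger au_\tau a^\dagger=1+u_\tau^\dagger Y .
\]
Then $0.9\,\delta\le|Y|=|h-1|\le1.1\,\delta$. Write $h=e^{iX}$ with $X$ Hermitian and $\|X\|\le\pi$, and let $x=|X|$. From $|Y|\le x\le\frac\pi2|Y|$ we get $\delta/2\le x\le2\delta$. Since $\det h=1$ and $\delta\le D^{-2}$, the trace of $X$ is a multiple of $2\pi$ of modulus at most $2/D$. So $X$ is traceless.

\emph{$X$ consists mostly of long strings.} Let $l=\lfloor k/5\rfloor$ and $z=15^{-1/4}<0.51$. Let $N_j$ multiply a Pauli string by $z$ if it is non-trivial on qubit $j$, and fix it otherwise. Put $N=\prod_{j>l}N_j$.

Up to a scalar, $Y$ is obtained from $y_{l+1}$ by applying the maps $\cI_j+\cE$ for $j=l+1,\dots,\tau$ in turn. Each of them multiplies norms by at least $0.9$. The map $N_j$ commutes with those of index larger than $j$, and $N_j\cI_j=z\cI_j$, so $N_j(\cI_j+\cE)$ has norm at most $0.61$. Since $0.61/0.9<2^{-1/2}$ and $\tau-l\ge k/5$,
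\[
|NY|\le(0.61/0.9)^{\tau-l}|Y|\le D^{-1/10}|Y| .
\]
Left multiplication by $u_l^\dagger$ is an isometry which commutes with $N$. Using \eqref{eq:tail} and $|h-1-iX|\le\frac12\sqrt Dx^2$, we find
\begin{equation}\label{eq:NX}
|NX|\le|NY|+4\cdot2^{-l}|Y|+\tfrac12\sqrt Dx^2=O(D^{-1/10})\,x .
\end{equation}

\emph{Twirling.} For each ensemble in the list, fix the measure given by Lemma \ref{lem:exact} for the group generated by its seed and the representation $\rho_2$ of $SU(4)$. It is an exact $2$-design. Let $V$ apply independent samples of these measures to the bonds $1,3,\dots,k-1$, independently of the $m_j$. Define $Z=VXV^\dagger/x$. As $V$ is a $1$-design on $k$ qubits, (a) holds.

For a set $I$ of odd bonds, let $X_I$ be the part of $X$ whose strings are non-trivial on exactly those odd bonds which belong to $I$. These parts lie in inequivalent irreducible representations of $SU(4)^{k/2}$, of dimension $15^{\#I}$. A string of $X_I$ has at most $2\#I$ non-trivial factors. Schur orthogonality therefore gives
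\[
\E_V\langle A,VXV^\dagger\rangle^2=\sum_I15^{-\#I}|A_I|^2|X_I|^2\le\sum_Iz^{4\#I}|X_I|^2\le|NX|^2 .
\]
With \eqref{eq:NX}, this proves (b).

\emph{Cost.} Write $\ell=\ln^{3/2}(1/\alpha)$ and $E=\langle\psi,H_k\psi\rangle$. The operator $\E\rho(w_j)$ is Hermitian, and its eigenvalues have the form $\frac12(\cos\varphi+\cos2\varphi)\ge-9/16$. By Lemma \ref{lem:stair} and \eqref{eq:word},
\[
\cost(w_{k-1}\cdots w_j)^2\le C\ell^2E\qquad\text{for every fixed }j .
\]
The event $\{\tau=j\}$ depends only on $m_2,\dots,m_{j-1}$. Conditioning on it shows that $w_{k-1}\cdots w_\tau$ obeys the same bound. With a larger $C$, so does
\[
W=w_{\tau-1}\cdots w_2=(w_{k-1}\cdots w_\tau)^\dagger(w_{k-1}\cdots w_2).
\]
The bound also holds for $u_2$ and $a$, by \eqref{eq:word} and $\beta\ge\alpha^3$, and for $V$, by Lemma \ref{lem:stair} and \eqref{eq:word}. Since $u_\tau=Wu_2W^\dagger$, the unitary $e^{ixZ}=VhV^\dagger$ is a product of ten factors, each equal to $V$, $W$, $u_2$, $a$ or an inverse of one of these. As $\ell^2=(2k^{-1}\ln(1/\delta))^3$, (c) follows.
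\end{proof}

\subsubsection{Blocks with an exponentially large Casimir operator}

Put $K_0=\max\{2^{20},2\alpha_0^{-1/2}\}$.

\begin{lemma}\label{lem:core}
There is an absolute constant $k_0$ such that the following holds for every even $k\ge k_0$. In every irreducible representation $\rho$ of $SU(2^k)$ with $\Lambda\ge K_0^k$,
\[
H_k\ge c\,(k/\ln\Lambda)^3 .
\]
\end{lemma}

\begin{proof}
Put $\cJ=(D/\Lambda)J$, so that $\sum_P\cJ(P)^2=D^2$ and $\|\cJ(X)\|\le D|X|$. Take $(x,Z)$ from Lemma \ref{lem:small} with $\delta=D/(10\Lambda)\le\alpha_0^{k/2}$. We shall show that, in a ground state of low energy, the second moment of $\cJ(Z)$ is bounded below and its fourth moment is bounded above.

\emph{Step 1: normalized traces.} Let $v$ be a unit highest weight vector, and view the highest weight as a traceless diagonal matrix $\lambda$. Then $\langle v,J(X)v\rangle=\tr(\lambda X)$. The usual formula for the Casimir eigenvalue reads $\Lambda^2=D\sum_i\lambda_i(\lambda_i+D+1-2i)$. Hence
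\begin{equation}\label{eq:var}
\sum_P\big\|(J(P)-\tr(\lambda P))v\big\|^2=\Lambda^2-D\tr\lambda^2=D\sum_i\lambda_i(D+1-2i)\le D^2\Lambda ,
\end{equation}
where the last step uses Cauchy--Schwarz and $D\tr\lambda^2\le\Lambda^2$. Put $\zeta=\sqrt D\lambda/\Lambda$. By \eqref{eq:var} and $\Lambda\ge D^{20}$, we have $0.9\le\tr\zeta^2\le1$.

Let $q\le8$, and let $Z_1,\dots,Z_q$ be traceless and Hermitian with $|Z_i|=1$. Put $\hat Z_i=Z_i/\sqrt D$, so that $\tr\hat Z_i^2=1$. By \eqref{eq:var}, $\|(\cJ(Z_i)-D\tr(\zeta\hat Z_i))v\|\le D^2/\sqrt\Lambda$. Replacing the factors one at a time, starting from the right, gives
\[
\Big|\langle v,\cJ(Z_1)\cdots\cJ(Z_q)v\rangle-D^q\prod_i\tr(\zeta\hat Z_i)\Big|\le\frac{qD^{q+1}}{\sqrt\Lambda}\le\frac8D .
\]
Now replace each $Z_i$ by $U^\dagger Z_iU$, and average over a Haar random $U$. By Schur's lemma, the first term becomes the normalized trace $\ntr$ on the representation space. For the second term, the Weingarten formula \cite{CS06} states that
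\[
\E_U\prod_i\tr(\zeta U^\dagger\hat Z_iU)=\sum_{\omega,\omega'\in S_q}\operatorname{Wg}(\omega^{-1}\omega')\,\tr_{\omega'}(\zeta,\dots,\zeta)\,\tr_\omega(\hat Z_1,\dots,\hat Z_q),
\]
where $D^q\operatorname{Wg}(\omega)=\mathbf 1_{\omega=\mathrm{id}}+O(1/D)$. Here $\tr_\omega$ is the product, over the cycles of $\omega$, of the trace of the product of the arguments along the cycle. A cycle of length one contributes $0$. A longer cycle contributes at most $1$ in modulus, because all the matrices have Frobenius norm at most $1$. Therefore
\begin{equation}\label{eq:trace}
\ntr\big(\cJ(Z_1)\cdots\cJ(Z_q)\big)=\sum_{\omega\in S_q}\tr_\omega(\zeta,\dots,\zeta)\tr_\omega(\hat Z_1,\dots,\hat Z_q)+O(1/D).
\end{equation}

\emph{Step 2: self-averaging.} We use a two-copy argument of the kind familiar from the study of random projections \cite{DF84}. For $p\in\{2,4\}$, let $f_p(Z)$ be the sum in \eqref{eq:trace} with $q=p$ and all $Z_i=Z$. Explicitly,
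\begin{equation}\label{eq:f}
f_2(Z)=\tr\zeta^2\ge0.9,\qquad 0\le f_4(Z)=3(\tr\zeta^2)^2+6\tr\zeta^4\tr\hat Z^4\le9 .
\end{equation}
Define the Hermitian operator $\Theta_p=\E\cJ(Z)^p-\E f_p(Z)$.

Let $Z'$ be an independent copy of $Z$, and apply \eqref{eq:trace} to $\cJ(Z)^p\cJ(Z')^p$. The permutations which preserve the two halves contribute $f_p(Z)f_p(Z')$. Any other permutation has a cycle in which $\hat Z$ is followed by $\hat Z'$. If this cycle has length two, its trace is $\langle Z,Z'\rangle$, whose modulus has mean $O(D^{-1/10})$ by Lemma \ref{lem:small}(b). If it is longer, its trace is bounded by the Frobenius norm of $\hat Z\hat Z'$. The square of this norm has mean $\E\tr(Z^2Z'^2)/D^2=1/D$, by Lemma \ref{lem:small}(a). Expanding $\Theta_p^2$, we conclude that
\begin{equation}\label{eq:theta}
\ntr(\Theta_p^2)=O(D^{-1/10}).
\end{equation}

\emph{Step 3: from the trace to a ground state.} First consider $H_k$ in the representation $\rho_8$. Let $P_j$ project onto the vectors invariant under $SU(4)$ on bond $j$. The irreducible representations of this group which occur in $\rho_8$ belong to a finite set independent of $k$. Universality thus gives $L_j\ge c(1-P_j)$. Let $P_{\rm o}$ and $P_{\rm e}$ be the products of the $P_j$ over odd and even $j$. Two projectors satisfy $\|P+P'\|\le1+\|PP'\|$, so Theorem \ref{th:BH} yields
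\[
\sum_j(1-P_j)\ge2-P_{\rm o}-P_{\rm e}\ge\gamma(1-\Pi_k).
\]
Hence $H_k\ge\gamma_8(1-\Pi_k)$ in $\rho_8$, with $\gamma_8>0$ independent of $k$.

Let $U_s$ be the continuous time random walk in which each bond $j$, at rate one, applies a sample of $B_j$ or its inverse with equal probability. Its law is invariant under inversion, and $\E\rho'(U_s)=e^{-sH_k}$ in every representation $\rho'$. Take $s=9\gamma_8^{-1}\ln D$. Then the law of $U_s$ is a $(D^{-9},q)$-TPE for every $q\le8$.

Return to $\rho$, and let $\psi$ be a unit eigenvector of $H_k$ with the lowest eigenvalue $E$. Since $k/\ln\Lambda\le1$, we may assume that $E\le\gamma_8/360$. The linear functional $Z_1\otimes\dots\otimes Z_q\mapsto\langle\psi,\cJ(Z_1)\cdots\cJ(Z_q)\psi\rangle$ has norm at most $D^q$. Indeed, when $Z_1,\dots,Z_q$ range over all Pauli strings, the numbers $\|\cJ(Z_1)\cdots\cJ(Z_q)\psi\|^2$ sum to $D^{2q}$. Conjugation by $U$ acts on the $q$-fold tensor product as $\rho_q(U)$, and $\rho(U)^\dagger\cJ(X)\rho(U)=\cJ(U^\dagger XU)$. Comparing $U_s$ with a Haar random unitary in each term of $\Theta_p^2$, we get
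\[
\E\|\Theta_p\rho(U_s)\psi\|^2=\ntr(\Theta_p^2)+O(D^8D^{-9})=O(D^{-1/10}).
\]
On the other hand, $\E\rho(U_s)\psi=e^{-sE}\psi$ and $e^{2sE}\le D^{1/20}$. By Jensen's inequality,
\[
\|\Theta_p\psi\|^2\le e^{2sE}\,\E\|\Theta_p\rho(U_s)\psi\|^2=O(D^{-1/20}).
\]
For $k$ above an absolute constant $k_0\ge32$, we thus have $\|\Theta_p\psi\|\le0.1$. By \eqref{eq:f},
\begin{equation}\label{eq:moments}
\E\langle\psi,\cJ(Z)^2\psi\rangle\ge0.8,\qquad\E\langle\psi,\cJ(Z)^4\psi\rangle\le9.1 .
\end{equation}

\emph{Step 4: the rotation moves $\psi$.} We have $\rho(e^{ixZ})=\exp(i(x\Lambda/D)\cJ(Z))$, and $1/20\le x\Lambda/D\le1/5$ always. The inequality $|e^{iy}-1|^2\ge y^2-y^4/12$ holds for all real $y$. With \eqref{eq:moments}, it gives
\[
\cost(e^{ixZ})^2\ge\frac{0.8}{400}-\frac{9.1}{12\cdot625}>\frac1{2000}.
\]
By Lemma \ref{lem:small}(c) and $1/\delta\le\Lambda$, the left side is at most $C(k^{-1}\ln\Lambda)^3E$. The lemma follows.
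\end{proof}

\subsubsection{Combining blocks of different lengths}

We now work in the representation $\rho_t$ on $n$ qubits. Let $G_k=SU(2^k)$ act on the first $k$ qubits. Let $\Pi_k$ project onto its invariant vectors, with $\Pi_0=1$, and let $\Lambda_k$ be the operator defined by \eqref{eq:casimir} for $G_k$. The length of block to which Lemma \ref{lem:core} should be applied depends on the vector. The next lemma shows that this costs nothing.

\begin{lemma}\label{lem:glue}
Fix an even $b\ge k_0$. For $n\ge b$ we have $H_n\ge c\kappa(1-\Pi_b)$, where $c$ may also depend on $b$.
\end{lemma}

\begin{proof}
The operator $\Lambda_k$ lies in the algebra generated by $\rho_t(G_k)$ and commutes with it. So the $\Lambda_k$ commute with each other, and $\Lambda_k$ commutes with $L_j$ for $j<k$. By \eqref{eq:casimir}, $\Lambda_k$ increases with $k$. Also $\Lambda_k\le2^{k+1}t$, because $\|J(P)\|\le2t$.

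Put $K=K_0^2\,t^{2/n}$, so that $(\ln K)^{-3}\ge c\kappa$. Let $k$ range over the even integers in $[b,n]$, and define the spectral projectors
\[
R_b=\mathbf 1[\,0<\Lambda_b\le K^b\,],\qquad R_k=\mathbf 1[\,K_0^k\le\Lambda_k\le K^k\,]\quad(k>b).
\]
Decompose the space into irreducible representations of $G_k$. Lemma \ref{lem:bounded} for $k=b$, and Lemma \ref{lem:core} for $k>b$, give $H_k\ge c\kappa R_k$.

Consider a joint eigenvector of the $\Lambda_k$ on which $\Lambda_b>0$. The largest $k$ in our range is at least $n/2$, so it satisfies $\Lambda_k\le2^{k+1}t\le K^k$. Take the least $k$ with $\Lambda_k\le K^k$. Either $k=b$, or $\Lambda_k\ge\Lambda_{k-2}>K^{k-2}\ge K_0^k$. In both cases $R_k$ fixes the vector. Thus the mutually orthogonal projectors $F_k=R_k\prod_{l>k}(1-R_l)$ satisfy $\sum_kF_k\ge1-\Pi_b$.

Each $F_k$ commutes with $L_j$ for all $j<k$. Consequently,
\[
c\kappa(1-\Pi_b)\le c\kappa\sum_kF_k\le\sum_kF_kH_k=\sum_jL_j\sum_{k>j}F_k\le H_n .\qedhere
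\]
\end{proof}

\subsubsection{Propagating invariance along the chain}

It remains to pass from $\Pi_b$ to $\Pi_n$. This step is uniform in $t$. Its basis is that, on vectors which are already invariant under a continuous subgroup, a finite average can imitate the Haar measure in all representations at once.

\begin{lemma}\label{lem:RL}
Let $b\ge2$ and $G=SU(2^{b+1})$, and let $G'=SU(2^b)$ act on the first $b$ qubits. Let $\Gamma\subset G$ be a dense subgroup, and let $\theta>0$. There is a finitely supported probability measure $\mu$ on $\Gamma$ such that $\|\rho(\mu)P'\|\le\theta$ for every non-trivial irreducible representation $\rho$ of $G$. Here $P'$ is the projector onto the $G'$-invariant vectors.
\end{lemma}

\begin{proof}
Let $\mathcal O$ be the set of $g\in G$ for which the Lie algebras of $G'$ and $gG'g^\dagger$ generate that of $G$. Up to a phase, it contains the swap of the first and last qubits. Its complement is the common zero set of a family of real analytic functions, namely determinants of iterated brackets. So $\mathcal O$ is open and dense.

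Fix $g\in\mathcal O$. The connected subgroups $G'$ and $gG'g^\dagger$ generate $G$. Hence, for some $m$, the image of the product map $(G'\times gG'g^\dagger)^m\to G$ has positive measure. By Sard's theorem this map is a submersion somewhere, and by analyticity it is one almost everywhere. It therefore sends the Haar measure to an absolutely continuous measure. The average of $\rho$ over this measure is $(P'P'')^m$, where $P''=\rho(g)P'\rho(g)^\dagger$. By the Riemann--Lebesgue lemma, its norm tends to zero as $\rho$ leaves every finite set of irreducible representations. Since
\[
\|P'\rho(g)P'\|^{2m}=\|(P'P''P')^m\|\le\|(P'P'')^m\|,
\]
the same is true of $\|P'\rho(g)P'\|$.

Choose an integer $N\ge2/\theta^2$. By density, there are $g_1,\dots,g_N\in\Gamma$ with $g_i^\dagger g_j\in\mathcal O$ for all $i\ne j$. The uniform measure $\mu_1$ on them satisfies
\[
\|\rho(\mu_1)P'\|^2\le\frac1N+\max_{i\ne j}\|P'\rho(g_i^\dagger g_j)P'\|\le\theta^2
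\]
for all but finitely many irreducible $\rho$. Lemma \ref{lem:exact} gives a measure $\mu_2$ with $\rho(\mu_2)=0$ for all the non-trivial exceptions. Take $\mu=\mu_2*\mu_1$.
\end{proof}

From now on, fix an even $b\ge k_0$ so large that
\[
(1-\gamma)^{b/2}\le\theta:=\frac1{4\sqrt{b+1}} .
\]
This is an absolute constant. The nested projectors in the next proof are those of the martingale method \cite{Nac96}, which was used for random circuits in \cite{BHH16}; see also \cite{ABC24}.

\begin{lemma}\label{lem:prop}
For $n\ge b$ and all $t$, we have $1-\Pi_n\le2(1-\Pi_b)+CH_n$.
\end{lemma}

\begin{proof}
Fix $j$ with $b\le j\le n-1$, and consider the window of qubits $j-b+1,\dots,j+1$. Let $P$ project onto the vectors invariant under all unitaries on the window. We first show that
\begin{equation}\label{eq:cone}
\|P\Pi_j-\Pi_{j+1}\|\le\theta ,
\end{equation}
by the light-cone argument which usually accompanies the detectability lemma \cite{AALV09,AAV16}. Let $M$ be the moment operator of the two-layer Haar brickwork on the first $j+1$ qubits. Then $M^{b/2}$ is a product of $b$ layers of bond projectors. Apply these layers to $\Pi_j$ one at a time. In layer $l$, the projectors on bonds $i\le j-l$ commute with those left over from earlier layers, and are absorbed by $\Pi_j$. All the projectors left at the end lie inside the window, and are absorbed by $P$. Thus $P\Pi_j-\Pi_{j+1}=P(M^{b/2}-\Pi_{j+1})\Pi_j$, and \eqref{eq:cone} follows from Theorem \ref{th:BH}.

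Apply Lemma \ref{lem:RL} to the group generated by the seeds in the window, and put $T=\rho_t(\mu)$. Only finitely many patterns of ensembles can occur in a window, so finitely many measures $\mu$ serve for all $j$ and $n$. Since $\Pi_j=P'\Pi_j$, we have $\|(T-P)\Pi_j\|\le\theta$. Let $Q_i=\Pi_i-\Pi_{i+1}$ for $0\le i<n$; these projectors are mutually orthogonal. By \eqref{eq:cone},
\[
\|Q_jT^\dagger\|=\|TQ_j\|=\|T\Pi_j-\Pi_{j+1}\|\le2\theta .
\]
The operator $T$ commutes with $\Pi_{j-b}$ and $\Pi_{j+1}$, so $Q_jT^\dagger=Q_jT^\dagger\sum_{i=j-b}^jQ_i$. For a unit vector $\psi$, write $Q_j\psi=Q_jT^\dagger\psi+Q_j(1-T^\dagger)\psi$, and bound the second term by \eqref{eq:word}. This gives
\[
\|Q_j\psi\|^2\le8\theta^2\sum_{i=j-b}^j\|Q_i\psi\|^2+C\sum_{i=j-b+1}^j\langle\psi,L_i\psi\rangle .
\]
Sum over $j$ and use $8\theta^2(b+1)=1/2$. The result is $\Pi_b-\Pi_n\le\frac12(1-\Pi_n)+CH_n$, which rearranges to the claim.
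\end{proof}

For $n\ge b$, Lemmas \ref{lem:glue} and \ref{lem:prop} give $1-\Pi_n\le C\kappa^{-1}H_n$. For the finitely many $n<b$, the same bound follows from Lemma \ref{lem:bounded} and $\Lambda_n\le2^{n+1}t$. This proves Theorem \ref{th:main}. \qed

\subsection{Proof of Theorem \ref{th:block}}

Suppose that $B$ has universal differences. Let $T_j=\E\rho_t(g_j)$, where $g_j\sim B$ acts on bond $j$. Put $A_j=(T_j^\dagger T_j)^{1/2}$ for even $j$, and $A_j=(T_jT_j^\dagger)^{1/2}$ for odd $j$. We work on the range of $1-\Pi_n$. By the polar decomposition of each layer,
\[
\|M_t[\block(B)]\|=\Big\|\prod_{j\text{ even}}T_j\prod_{j\text{ odd}}T_j\Big\|=\Big\|\prod_{j\text{ even}}A_j\prod_{j\text{ odd}}A_j\Big\| .
\]
Let $g,g'\sim B$ be independent. The operator $1-A_j^2$ is the term $L_j$ of \eqref{eq:H} for the ensemble $g^\dagger g'$ if $j$ is even, and for $g'g^\dagger$ if $j$ is odd. For $U_0\in\cU$, the seeds of these ensembles generate the same groups as $U_0^\dagger\cU$ and $\cU U_0^\dagger$. These groups are conjugate, so both seeds are universal. Theorem \ref{th:main} gives $\sum_jL_j\ge c\kappa$.

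We now adapt the proof of the detectability lemma in \cite{AAV16} to the contractions $A_j$. Apply them to a unit vector $\psi$, first the odd ones and then the even ones, each in increasing order. Let $\phi_j$ be the vector just before $A_j$ is applied, and let $\phi$ be the final vector. Put $d_j=\|L_j^{1/2}\phi_j\|$ and $d_0=d_n=0$. By telescoping, $\sum_jd_j^2=1-\|\phi\|^2$. Also $\|(1-A_j)\phi_j\|\le d_j$, since $(1-A_j)^2\le1-A_j^2$.

Follow the quantity $\|L_j^{1/2}\chi\|$ as the current vector $\chi$ runs from $\phi_j$ to $\phi$. It starts at $d_j$. A factor which commutes with $L_j$ cannot increase it. The only other factors are $A_{j\pm1}$, and they increase it by at most $d_{j\pm1}$. Hence
\[
c\kappa\|\phi\|^2\le\sum_j\|L_j^{1/2}\phi\|^2\le\sum_j(d_{j-1}+d_j+d_{j+1})^2\le9\big(1-\|\phi\|^2\big).
\]
So $\|\phi\|^2\le(1+c\kappa/9)^{-1}$, which proves the first statement.

For the second, let $\cU\subset SU(4)$ be universal. Let $\Gamma_r$ be generated by the centre and by all $x^\dagger y$, where $x$ and $y$ are products of $r$ seed elements. For $U\in\cU$ we have $x^\dagger y=(Ux)^\dagger(Uy)$ and $U^\dagger x^\dagger yU=(xU)^\dagger(yU)$. Thus $\Gamma_r\subset\Gamma_{r+1}$ and $U^\dagger\Gamma_rU\subset\Gamma_{r+1}$. A closed subsemigroup of a compact group is a group, so the closure of $\bigcup_r\Gamma_r$ is normal in $SU(4)$. It is not central, since otherwise all elements of $\cU$ would agree up to a phase. It is therefore $SU(4)$. By \cite{Field99}, the union contains a pair generating a dense subgroup, and this pair lies in some $\Gamma_r$. \qed

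\subsection{Proof of Theorem \ref{th:local}}

Write $U^{(i)}$ for the gate $U$ acting on bond $i$. Let $M=M_t[\loc(B)]$, and let $\psi$ be a unit vector with $\Pi_n\psi=0$. For independent $g,g'\sim B$, put $e_{ij}=\E\|\rho_t(g^{(i)})\psi-\rho_t(g'^{(j)})\psi\|^2$. Then
\begin{equation}\label{eq:local}
1-\|M\psi\|^2=\frac1{2(n-1)^2}\sum_{i,j}e_{ij}.
\end{equation}

The commutator subgroup of the group generated by $\cU$ is dense in $SU(4)$. By \cite{Field99}, it contains a universal pair. Fix such a pair, written as two words in $\cU$ whose exponents sum to zero. Let $L_i'$ be the terms \eqref{eq:H} for the uniform ensemble on this pair.

Fix $U_0\in\cU$ and bonds $i,j$ with $|i-j|\ge2$. For $U\in\cU$, the unitary $x_U=(U_0^{(j)})^\dagger U^{(i)}$ satisfies $\cost(x_U)^2\le Ce_{ij}$. Substitute $x_U$ for each letter $U$ in either of the two words. The factors on bond $j$ cancel, and the original word on bond $i$ remains. Hence $\langle\psi,L_i'\psi\rangle\le Ce_{ij}$.

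For each $i$ there are at least $n-4$ such $j$. By \eqref{eq:local} and Theorem \ref{th:main},
\[
1-\|M\psi\|^2\ge\frac{n-4}{C(n-1)^2}\sum_i\langle\psi,L_i'\psi\rangle\ge\frac{c\kappa}n\qquad(n\ge5).
\]
This proves the first statement. The moment operator for a random ordered pair is the average of $M$ over all relabellings of the qubits, so the second follows from the triangle inequality. \qed

\subsection{Proof of Theorem \ref{th:design}}

Apply Theorem \ref{th:block} to $B^r$ and Theorem \ref{th:local} to $B$, and insert the resulting values of $\eta$ in Proposition \ref{prop:design}. \qed

\section{Conclusion}

For design orders up to any fixed power of the Hilbert space dimension, neither inverses nor algebraic entries affect the order of the spectral gap of the random circuits considered here. A fixed seed of three generic gates gives a brickwork circuit with a constant gap, and hence designs in depth $O(nt+\log(1/\varepsilon))$.

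Two questions remain. The first is whether the factor $\kappa$ can be dropped when $\log t$ is much larger than $n$. For fixed $n$, this would be a case of the spectral gap problem for dense subgroups of $SU(2^n)$, which our results do not settle. Our method stops at $t=2^{O(n)}$ because a staircase of gates of fixed strength on $n$ qubits only reaches the scale $2^{-O(n)}$. The second is how the constant $c$ depends on the seed. A usable estimate in terms of a few low moments would allow the convergence rate of a given device to be certified.

\end{document}
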